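\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ddef}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\kx}{k[{\bf x}]}
\newcommand{\Q}{{\bf Q}}

\begin{document}

\title{A short proof of Kuroda's theorem\\ on reductions of type I}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reductions of type I were introduced by Shestakov-Umirbaev in their
solution of Nagata's conjecture. Kuroda constructed tame automorphisms
admitting such a reduction for every possible degree ratio. His theorem
determines the exact degree left after a large cancellation between
powers of two coordinates. We give a short proof of it. The cancellation
comes from a congruence in one variable, which we obtain by splitting an
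integral. We also correct a sign in the statement.
\end{abstract}

\section{Introduction}

Let $\kx=k[x_1,x_2,x_3]$, where $k$ is a field of characteristic zero,
and let $\deg$ denote the total degree. We write a $k$-endomorphism $F$
of $\kx$ as the triple $(F(x_1),F(x_2),F(x_3))$. An automorphism is
{\it elementary} if it adds to one variable a polynomial in the others,
which it fixes. It is {\it tame} if it is a composite of elementary and
affine automorphisms.

In two variables all automorphisms are tame
(Jung~\cite{Jung}, van der Kulk~\cite{Kulk}).
Nagata~\cite{Nagata} proposed a counterexample in three variables, and
Shestakov-Umirbaev~\cite{SU} proved that it is one. Their proof lowers
the degree of a tame automorphism step by step, using elementary
automorphisms and four exceptional kinds of reduction. We are concerned
with the first kind. Below, $\bar f$ is the leading homogeneous form of
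$f$, and $\deg[f,g]$ is $2$ plus the largest degree of a $2\times2$ minor
of the Jacobian matrix of $(f,g)$.

\begin{ddef}[{\cite[Definition 1]{SU}, as formulated in \cite{Kuroda}}]
\label{def}
An automorphism admits a {\it reduction of type I} if its components can
be ordered as $(f_1,f_2,f_3)$ so that:

(i) $2\deg f_2=s\deg f_1$ for an odd integer $s\geq3$;

(ii) $\deg f_1<\deg f_3\leq\deg f_2$;

(iii) $\bar f_3\notin k[\bar f_1,\bar f_2]$;

(iv) for some $\alpha\in k\setminus\{0\}$ and
$\phi\in k[f_1,f_2-\alpha f_3]$, we have $\deg(f_3+\phi)<\deg f_3$ and
$\deg[f_1,f_3+\phi]<\deg f_2+\deg[f_1,f_2-\alpha f_3]$.
\end{ddef}

Tame examples were given for $s=3$ in \cite[Example 1]{SU}, and for
$s=3,5,7$ by van den Essen--Makar-Limanov--Willems~\cite{EMW}.
Kuroda~\cite{Kuroda} then realized every odd $s\geq3$ by means of two
locally nilpotent derivations. Lamy~\cite[Section 6]{Lamy} later worked
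out examples for $s=3$ and $s=5$ by choosing coefficients so that leading
terms cancel, and left the general case to the reader. We know of no
proof of Kuroda's theorem other than the original one. It computes the
coefficients of the automorphisms, and then locates the cancellation
using a weighted grading and the leading part of a derivation.

Our aim is to prove the theorem without these steps. The construction,
and the use of the invariant $I$ below, are Kuroda's. What we add is
formula (\ref{eq:g2}), which expresses one coordinate through $I$ and a
polynomial $S$ in one variable, and Lemma~\ref{lem}, which says that $S$
is an approximate square root. With these, the theorem is a comparison
of the degrees of two terms.

\section{Kuroda's automorphisms}

Fix integers $p,q\geq1$, and put
$$
m=pq+p+q,\qquad c=(-2)^{p+1}\prod_{i=1}^p\frac{i+1}{2i+1}.
$$
Note that $m+1=(p+1)(q+1)$, and that $m\geq p+2$ and $m\geq q+2$.
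We begin with a lemma on the polynomial
\begin{equation}\label{eq:S}
S(t)=t^{p+1}-2(p+1)\int_0^1(u^2-1+t)^p\,du\ \in\Q[t].
\end{equation}

\begin{lem}\label{lem}
We have $S(0)=c$, and $t^{p+2}$ divides
$R(t):=S(t)^2-c^2(1-t)^{2p+1}$.
\end{lem}

\begin{proof}
The first claim is Wallis's formula
$\int_0^1(1-u^2)^p\,du=\prod_{i=1}^p2i/(2i+1)$.
For the second, let $0<t<1$ be real and $w=\sqrt{1-t}$, so that the
integrand in (\ref{eq:S}) is $(u^2-w^2)^p$. Split the integral at $w$.
After rescaling $u$, the part over $[0,w]$ contributes $S(0)w^{2p+1}$ to
$S(t)$. Since $t^{p+1}=2(p+1)\int_w^1u(u^2-w^2)^p\,du$, we get
\begin{equation}\label{eq:split}
S(t)-cw^{2p+1}=2(p+1)\int_w^1(u-1)(u^2-w^2)^p\,du.
\end{equation}
On $[w,1]$, each of $1-u$, $u^2-w^2$ and the length $1-w$ lies between
$0$ and $t$. So (\ref{eq:split}) is $O(t^{p+2})$ as $t\to0^+$.
Multiplying by the bounded function $S(t)+cw^{2p+1}$ shows that the
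polynomial $R(t)$ is $O(t^{p+2})$, as required.
\end{proof}

Following \cite{Kuroda}, take the locally nilpotent derivations
$$
D=x_2^{q+1}\frac{\partial}{\partial x_1}
 +(p+1)x_1^px_2^q\frac{\partial}{\partial x_3},\qquad
E=2x_3\frac{\partial}{\partial x_1}
 +2(p+1)x_1^p\frac{\partial}{\partial x_2}
 +\frac{\partial}{\partial x_3},
$$
and set
$$
f_i=\sum_{l\geq0}\frac{D^l(x_i)}{l!},\qquad
g_i=\sum_{l\geq0}\frac{E^l(x_i)}{l!}(-x_3)^l.
$$
Let $F=(f_1,f_2,f_3)$, $G=(g_1,g_2,x_3)$ and
$$
(h_1,h_2,h_3)=F\circ G=(F(g_1),F(g_2),f_3).
$$

\begin{thm}[{Kuroda \cite[Theorem 2.2]{Kuroda}}]\label{thm}
For all $p,q\geq1$, the triple $(h_1,h_2,h_3)$ is a tame automorphism of
$\kx$, and
\begin{gather*}
\deg h_1=2m,\qquad \deg h_2=(2p+1)m,\qquad \deg h_3=m,\\
\deg(c^2h_1^{2p+1}+h_2^2)=2pm+p+1.
\end{gather*}
\end{thm}

The arXiv version of \cite{Kuroda} has $-h_2^2$ in the last equality.
This is a sign error, explained in Section~\ref{sect:remarks}.
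For completeness, we include Kuroda's deduction of the following
consequence.

\begin{cor}[{\cite[Corollary 2.3]{Kuroda}}]\label{cor}
For all $p,q\geq1$, some tame automorphism with components of degrees
$2m$, $(2p+1)m$ and $2pm+p+1$ admits a reduction of type I.
\end{cor}

\begin{proof}
Put $P=c^2h_1^{2p+1}+h_2^2$, $h_3'=h_3+P$ and $h_2'=h_2+h_3'$.
Then $(h_1,h_2',h_3')$ is tame. As $0<p+1<m$, it has the stated degrees
and satisfies (i) and (ii) of Definition~\ref{def}. Condition (iii)
holds because $m$ divides $\deg h_1$ and $\deg h_2'$ but not
$\deg h_3'$. For (iv), take $\alpha=1$ and $\phi=-P$. Then
$h_3'+\phi=h_3$ and $\deg[h_1,h_3]\leq3m\leq\deg h_2'$, while
$\deg[h_1,h_2]\geq2$ since $h_1$ and $h_2$ are algebraically independent.
\end{proof}

We close the section with formulas for $F$ and $G$. We use only that,
for a locally nilpotent derivation $\Delta$, the map
$\exp(u\Delta)=\sum_lu^l\Delta^l/l!$ is a $k$-algebra homomorphism
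$\kx\to\kx[u]$, by Leibniz's rule.

Clearly $f_1=x_1+x_2^{q+1}$ and $f_2=x_2$. The polynomial
$$
I=x_1^{p+1}-x_2x_3
$$
is killed by $D$, hence fixed by $F=\exp D$. Solving $F(I)=I$ for $f_3$
gives
\begin{equation}\label{eq:f3}
f_3=x_3+\frac{(x_1+x_2^{q+1})^{p+1}-x_1^{p+1}}{x_2},
\qquad\text{so}\quad \deg f_3=m.
\end{equation}

Next, $g_i$ is the value of $X_i(u):=\exp(uE)(x_i)$ at $u=-x_3$.
We have $X_1(u)=x_1-x_3^2+(x_3+u)^2$, so $g_1=x_1-x_3^2$. Also,
$dX_2/du=\exp(uE)(E(x_2))=2(p+1)X_1^p$. Integrating this polynomial in
$u$ from $0$ to $-x_3$, with the substitution $x_3+u=x_3v$, we find
\begin{equation}\label{eq:int}
g_2=x_2-2(p+1)x_3\int_0^1(x_1-x_3^2+x_3^2v^2)^p\,dv.
\end{equation}
By (\ref{eq:S}), the right side is $x_2+x_3^{2p+1}(S(t)-t^{p+1})$ with
$t=x_1/x_3^2$. That is,
\begin{equation}\label{eq:g2}
g_2=x_3^{2p+1}S\Bigl(\frac{x_1}{x_3^2}\Bigr)-\frac{I}{x_3}.
\end{equation}

\section{Proof of the main theorem}

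By (\ref{eq:f3}) and (\ref{eq:int}), we have $f_3-x_3\in k[x_1,x_2]$ and
$g_2-x_2\in k[x_1,x_3]$. Thus
\begin{align*}
F&=(x_1,x_2,f_3)\circ(x_1+x_2^{q+1},x_2,x_3),\\
G&=(x_1,g_2,x_3)\circ(x_1-x_3^2,x_2,x_3)
\end{align*}
are composites of elementary automorphisms, and $F\circ G$ is tame.

Extend the degree to rational functions by $\deg(f/g)=\deg f-\deg g$,
and put $\tau=f_1/f_3^2$. Then $\deg\tau=q+1-2m<0$, so a nonzero
polynomial in $\tau$ has the degree of its term with the lowest power of
$\tau$. In view of Lemma~\ref{lem}, this gives
$$
\deg(1-\tau)=\deg S(\tau)=0,\qquad \deg R(\tau)\leq(p+2)(q+1-2m).
$$
Apply $F$ to $g_1=x_1-x_3^2$ and to (\ref{eq:g2}). Since $F(I)=I$,
$$
h_1=-f_3^2(1-\tau),\qquad h_2=A-B,\qquad
\text{where }A=f_3^{2p+1}S(\tau),\quad B=I/f_3.
$$
Here $\deg A=(2p+1)m$ and $\deg B=p+1-m<0$. Together with
(\ref{eq:f3}), this proves the first three degree formulas. Moreover,
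$$
c^2h_1^{2p+1}+h_2^2=f_3^{4p+2}R(\tau)-B(2A-B).
$$
The second term on the right has degree $\deg A+\deg B=2pm+p+1$.
The first has degree at most
$$
(4p+2)m+(p+2)(q+1-2m)=(2p-1)m+q+2\leq2pm.
$$
This proves the last formula, and with it Theorem~\ref{thm}. \qed

\section{Remarks}\label{sect:remarks}

We first explain the sign. By Theorem~\ref{thm}, the polynomial
$$
c^2h_1^{2p+1}-h_2^2=(c^2h_1^{2p+1}+h_2^2)-2h_2^2
$$
has degree $2(2p+1)m$, so the equality cannot hold with a minus sign.
In Section~3 of the arXiv version of \cite{Kuroda}, the coefficient of
$x_3^{2(2p+1)}$ in $(x_1-x_3^2)^{2p+1}$ is taken to be $1$ instead of
$-1$. We have not compared the journal version. Nothing is lost by the
correction: the tame automorphism $(-h_1,h_2,h_3)$ satisfies the four
equalities exactly as they are printed there.

The proof also shows why the construction works. By (\ref{eq:split}),
$S$ is the Taylor polynomial of degree $p+1$ of $c(1-t)^{p+1/2}$.
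For example, if $p=1$, then
$$
c=\frac83,\qquad S(t)=\frac83-4t+t^2,\qquad R(t)=-\frac89t^3+t^4.
$$
Thus $g_2-x_2$ is the polynomial part of the expansion of
$c(x_3^2-x_1)^{p+1/2}$ in decreasing powers of $x_3$, and the first
omitted term is $x_1^{p+1}/x_3$. The summand $x_2$ of $g_2$ stands in
for this term, with error $-I/x_3$. The automorphism $F$ raises the
degree of the denominator and fixes the numerator.

The idea of expanding one polynomial in fractional powers of another is
not new; it is used for degree estimates by
Makar-Limanov--Yu~\cite{MY}, for instance. The coefficients $3/2$, $5/2$
and $15/8$ chosen in Lamy's examples \cite[Section 6]{Lamy} are binomial
coefficients of $(1+t)^{3/2}$ and $(1+t)^{5/2}$, so the same cancellation
is at work there. As far as we recall, truncations of these series also
appear in the degenerations of tame automorphisms of
Edo--Poloni~\cite{EP}. No result from these papers is used above.

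\end{document}
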